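\documentclass[a4paper,10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=16cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\newcommand{\uC}{\mathfrak{u}^{\mathbb{C}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Levi cones of generic orbits in complex semi-simple Lie groups by duality}
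\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two real forms of a complex semi-simple Lie group act on it from the left and
from the right. We give short proofs of Miebach's formula for the Levi form of
the closed orbits and of his description of the Levi cone of the generic orbits.
The cone is determined through its dual. The argument also covers the case of
equal real forms, which was previously deduced from work of Fels and Geatti and
an unpublished erratum. The statement of that case is corrected in three small
points.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_1$ and $G_2$ be real forms of a connected complex semi-simple Lie group
$U^\C$. We suppose that the anti-holomorphic involutions $\sigma_1$ and
$\sigma_2$ defining them commute with the Cartan involution $\theta$ whose fixed
group is the compact real form $U$. The double cosets $M_z:=G_1zG_2$ are the
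orbits of a holomorphic action of $G_1\times G_2$, and so they are homogeneous CR
manifolds. An orbit is called generic if it is closed and of maximal dimension.
This note is concerned with the Levi cone of such an orbit, the invariant which
controls the local extension of CR functions.

For $G_1=G_2=U$ the invariant domains of holomorphy were described by
Lassalle~\cite{Las}. For a non-compact real form $G_1=G_2$ of Hermitian type,
Neeb~\cite{Ne} studied those contained in an Ol'shanski{\u\i} semi-group. Fels and
Geatti~\cite{FeGe} computed Levi forms and Levi cones of generic orbits for
$G_1=G_2$, and used them to restrict the possible boundaries of invariant Stein
domains.

Arbitrary pairs $(G_1,G_2)$ were treated by Miebach~\cite{Mie}, on the basis of
Matsuki's parameterization of the closed orbits~\cite{Ma}. He found a formula for
the Levi form of every closed orbit and determined the Levi cone of every generic
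orbit (Theorems~3.11 and~3.17 in the arXiv version, to which all our references
to~\cite{Mie} apply). His proof of the second result expands the quadratic Levi
form in seven cases and extracts a list of generators of the cone. It then uses
$\lie{sl}(2)$--triples to see that the relevant weights form a root system, and
moves along the Dynkin diagram. The one case in which the cone can be a proper
subset is referred to~\cite{FeGe} and to an unpublished erratum by Geatti, which
we have not seen. We know of no later proof.

We prove both results, as Theorems~\ref{LeviForm} and~\ref{LeviCone}. The Levi
form comes from one bracket computation, which yields the basis-free expression
$iP[(\tau_z-1)^{-1}v,\sigma_2w]$. Instead of listing generators of the Levi cone,
we then consider an element $Y$ of the dual cone, that is, a semi-definite scalar
Levi form. Comparing its values at $v$ and at $\sigma_2v$ shows that $Y$
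centralizes a subspace $\lie{m}$ which generates an ideal. In the irreducible
case this forces $Y=0$ unless $\lie{m}=0$. If $\lie{m}=0$, we are dealing with a
single simple real form and a compact Cartan subalgebra. When this real form is
non-compact, the Poincar\'e--Birkhoff--Witt theorem turns $Y\neq0$ into an
invariant complex structure on its symmetric space. Only textbook Lie theory is
needed, and Matsuki's theorem serves just to choose a base point on the orbit.
Read literally, the last part of the theorem in~\cite{Mie} fails in three
respects, already for ${\rm SL}(2,\C)$. They are explained after
Theorem~\ref{LeviCone}.

Several ingredients are borrowed. The automorphism $\tau_z$ and the extended
weights come from~\cite{Ma}, and the lifts~\eqref{lift} of complex tangent
vectors from~\cite{Mie}. It is well known that the Levi form of a homogeneous CR
manifold can be computed with left-invariant vector fields,
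see~\cite[\S1.2]{AMN2}. Examining the semi-definite scalar Levi forms is a
familiar way to test pseudoconcavity, applied to orbits in flag manifolds
in~\cite[\S13]{AMN1}. Our last step is a highest weight argument in the spirit of
Harish-Chandra's totally positive roots~\cite{HC}.

\subsection*{Notation}

An automorphism of $U^\C$ and its differential are denoted by the same letter. We
write $B$ for the Killing form of $\uC$, $\norm{\xi}^2:=-B(\xi,\theta\xi)$ for the
Hermitian norm, and $\lie{g}_j=\lie{k}_j\oplus\lie{p}_j$ for the Cartan
decompositions given by $\theta$. Throughout, $\sigma:=\sigma_2$, and $T_zU^\C$ is
identified with $\uC$ by left translation.

\section{The Orbits of $G_1\times G_2$}

\subsection{Isotropy algebras and Cartan subsets}

For $z\in U^\C$ put
\begin{equation*}
\sigma_z:=\Ad(z^{-1})\sigma_1\Ad(z),\qquad\tau_z:=\sigma_z\sigma,\qquad
\lie{h}_z:=\lie{g}_2\cap\Ad(z^{-1})\lie{g}_1.
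\end{equation*}
The anti-linear involution $\sigma_z$ has fixed point set $\Ad(z^{-1})\lie{g}_1$,
and
\begin{equation}\label{tangent}
T_zM_z=\lie{g}_2+\Ad(z^{-1})\lie{g}_1,\qquad\dim_\R M_z=\dim_\R\uC-\dim_\R\lie{h}_z.
\end{equation}
Since $\sigma\tau_z\sigma=\tau_z^{-1}$, the kernel and the image of $\tau_z-1$ are
$\sigma$--stable. The $\sigma$--fixed part of the kernel is $\lie{h}_z$, so that
$\Fix(\tau_z)=\lie{h}_z^\C$.

Choose a maximal Abelian subspace $\lie{a}_0\subset\lie{p}_1\cap\lie{p}_2$ and a
maximal Abelian subalgebra $\lie{t}_0$ of its centralizer in
$\lie{k}_1\cap\lie{k}_2$. A \emph{standard Cartan subset} is a set
$n\exp(i\lie{c})$, where $n\in\exp(i\lie{a}_0)$ and $\lie{c}=\lie{t}\oplus\lie{a}$
is a $\theta$--stable Cartan subalgebra of $\lie{h}_n$ with
$\lie{t}_0\subset\lie{t}\subset\lie{k}_2$, $\lie{a}\subset\lie{a}_0$ and
$\dim\lie{c}=\dim(\lie{t}_0\oplus\lie{a}_0)$. We call $\lie{c}$ compact if
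$\lie{a}=0$.

\begin{thm}[Matsuki~\cite{Ma}]
The closed $(G_1\times G_2)$--orbits are those which meet a standard Cartan
subset.
\end{thm}

From now on $z=n\exp(i\eta)$, $\eta\in\lie{c}$, is a point of a standard Cartan
subset.

\subsection{Extended weights}

As $n\in U$, the automorphism $\tau_n$ commutes with $\theta$ and is therefore
unitary. It fixes $\lie{c}$ pointwise. The operators in $\ad\lie{t}$ are
skew-Hermitian and those in $\ad\lie{a}$ are Hermitian. Simultaneous
diagonalization gives
\begin{equation*}
\uC=\bigoplus_{(\lambda,a)\in\wt\Lambda}\uC_{\lambda,a},\qquad
\uC_{\lambda,a}:=\bigl\{\xi;\ \tau_n\xi=a\xi\text{ and }[Y,\xi]=\lambda(Y)\xi
\text{ for all }Y\in\lie{c}\bigr\},
\end{equation*}
where $\wt\Lambda$, the set of \emph{extended weights}, consists of the pairs with
$\uC_{\lambda,a}\neq0$. Here $|a|=1$, and $\lambda\colon\lie{c}\to\C$ is imaginary
on $\lie{t}$ and real on $\lie{a}$. With $\ol\lambda(Y):=\ol{\lambda(Y)}$ we have
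\begin{equation}\label{rules}
\begin{gathered}
{}[\uC_{\lambda,a},\uC_{\mu,b}]\subset\uC_{\lambda+\mu,ab},\qquad
\sigma(\uC_{\lambda,a})=\uC_{\ol\lambda,a},\qquad\uC_{0,1}=\lie{c}^\C,\\
B(\uC_{\lambda,a},\uC_{\mu,b})=0\quad\text{unless }(\lambda+\mu,ab)=(0,1).
\end{gathered}
\end{equation}
The second relation follows from $\tau_n\sigma=\sigma\tau_n^{-1}$ and
$\ol{a}^{\,-1}=a$. The third holds because $\uC_{0,1}$ is the centralizer of
$\lie{c}$ in $\lie{h}_n^\C$. The other two express the invariance of the bracket
and of $B$.

Since $\sigma_n(i\eta)=-i\eta$, we have $\tau_z=e^{-2i\ad\eta}\tau_n$. Thus
$\tau_z$ acts on $\uC_{\lambda,a}$ as the scalar $ae^{-2i\lambda(\eta)}$. Let
$\wt\Lambda(z)$ be the set of extended weights for which this scalar is $1$. We
obtain the $\sigma$--stable, $B$--orthogonal decomposition
\begin{equation}\label{split}
\uC=\lie{h}_z^\C\oplus H,\qquad H:=(\tau_z-1)\uC=
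\bigoplus_{(\lambda,a)\notin\wt\Lambda(z)}\uC_{\lambda,a},
\end{equation}
and $\tau_z-1$ is invertible on $H$. Let $P$ be the projection onto
$\lie{h}_z^\C$ along $H$.

\begin{lem}\label{generic}
If $M_z$ is generic, then $\lie{h}_z=\lie{c}$, i.\,e.\ $\wt\Lambda(z)=\{(0,1)\}$.
\end{lem}

\begin{proof}
We always have $\lie{c}\subset\lie{h}_z$. For $\eta'$ outside countably many
proper affine subspaces of $\lie{c}$, the point $z'=n\exp(i\eta')$ satisfies
$\wt\Lambda(z')=\{(0,1)\}$, hence $\lie{h}_{z'}=\lie{c}$. By~\eqref{tangent} and
the maximality of $\dim M_z$, we get $\dim\lie{h}_z\leq\dim\lie{c}$.
\end{proof}

\section{CR Geometry of the Orbits}

\subsection{The Levi form}

We use the normalization of~\cite{Mie}; see~\cite{Bog} for background.

\begin{defn}
Let $M$ be a CR submanifold with complex tangent bundle $HM=TM\cap JTM$. For
$v,w\in H_pM$ put $\omega(v,w):=[V,W]_p\bmod H_pM$, where $V$ and $W$ are local
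sections of $HM$ extending $v$ and $w$. The \emph{Levi form} is the Hermitian map
\begin{equation*}
\mathcal{L}_p(v,w):=\tfrac{i}{2}\omega(v,w)-\tfrac12\omega(v,Jw)\in(T_pM/H_pM)^\C.
\end{equation*}
The \emph{Levi cone} $\mathcal{C}_p\subset T_pM/H_pM$ is the smallest closed
convex cone containing all $\mathcal{L}_p(v,v)$.
\end{defn}

\begin{thm}\label{LeviForm}
We have $T_zM_z=\lie{h}_z\oplus H$ and $H_zM_z=H$. If $T_zM_z/H_zM_z$ is
identified with $\lie{h}_z$, then
\begin{equation}\label{formula}
\mathcal{L}_z(v,w)=iP\bigl[(\tau_z-1)^{-1}v,\sigma w\bigr]\qquad(v,w\in H).
\end{equation}
In particular, for $v\in\uC_{\lambda,a}\subset H$ and $w\in\uC_{\mu,b}\subset H$,
\begin{equation*}
\mathcal{L}_z(v,w)=
\begin{cases}
\dfrac{i}{ae^{-2i\lambda(\eta)}-1}\,[v,\sigma w]&\text{if }
(\lambda+\ol\mu,ab)\in\wt\Lambda(z),\\[1ex]
0&\text{otherwise.}
\end{cases}
\end{equation*}
\end{thm}

\begin{proof}
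Write $\tau=\tau_z$. The map $q\colon z^{-1}G_1z\times G_2\to M_z$,
$q(g_1,g_2):=zg_1g_2^{-1}$, is a submersion whose differential at the identity is
$\pi(\xi_1,\xi_2)=\xi_1-\xi_2$. For $v\in H$ let $x:=(\tau-1)^{-1}v\in H$. Because
$\tau x=\sigma_z(\sigma x)$, we have
\begin{equation}\label{lift}
\wt{v}:=(\tau x+\sigma x,\ x+\sigma x)\in\Ad(z^{-1})\lie{g}_1\oplus\lie{g}_2,
\qquad\pi(\wt{v})=v.
\end{equation}
So $T_zM_z$ contains $\lie{h}_z\oplus H$, and by~\eqref{tangent}
and~\eqref{split} the dimensions agree. It follows that $H_zM_z=H$.

Let $w=(\tau-1)y$ with $y\in H$, and regard $\wt{v}$ and $\wt{w}$ as
left-invariant vector fields. Under $q$, left translations correspond to
biholomorphisms of $U^\C$ preserving $M_z$. Hence $dq$ maps these fields into
$HM_z$ at every point. For any local $1$--form $\beta$ on $M_z$ which annihilates
$HM_z$, Cartan's formula for the exterior derivative therefore gives
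\begin{equation*}
\beta\bigl(\omega(v,w)\bigr)=-d\beta(v,w)=-d(q^*\beta)(\wt{v},\wt{w})
=\beta\bigl(\pi[\wt{v},\wt{w}]\bigr).
\end{equation*}
This means $\omega(v,w)=P\pi[\wt{v},\wt{w}]$. Now
\begin{equation*}
\pi[\wt{v},\wt{w}]=[\tau x+\sigma x,\tau y+\sigma y]-[x+\sigma x,y+\sigma y]
=(\tau-1)[x,y]+[\sigma x,w]+[v,\sigma y].
\end{equation*}
The first term is killed by $P$. The second is complex-linear in $w$ and drops
out of $\mathcal{L}_z$, while the third is anti-linear in $w$. Thus
$\mathcal{L}_z(v,w)=iP[v,\sigma y]$. From $P\tau=P$ and
$\tau^{-1}\sigma=\sigma\tau$ we get $P[\tau x,\sigma y]=P[x,\sigma\tau y]$, that
is, $P[v,\sigma y]=P[x,\sigma w]$. This proves~\eqref{formula}, and the last
assertion follows from~\eqref{rules}.
\end{proof}

\subsection{The dual cone}

For the rest of the paper let $M_z$ be generic, so that $\lie{h}_z=\lie{c}$. The
form $B$ is real on $\lie{c}$, and by~\eqref{split} it is non-degenerate on both
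$\lie{c}$ and $H$. We form dual cones in $\lie{c}$ with respect to $-B$. Then
$\mathcal{C}_z=\mathcal{C}_z^{**}$, and in particular $\mathcal{C}_z=\lie{c}$ if
and only if $\mathcal{C}_z^*=\{0\}$.

An element $Y\in\lie{c}$ belongs to $\mathcal{C}_z^*$ precisely when the Hermitian
form $Q_Y(v,w):=-B\bigl(Y,\mathcal{L}_z(v,w)\bigr)$ is positive semi-definite.
Since $B(Y,H)=0$, the projection $P$ may be omitted when~\eqref{formula} is
inserted. The invariance of $B$ then yields
\begin{equation}\label{scalar}
Q_Y(v,w)=\frac{i\lambda(Y)}{1-ae^{-2i\lambda(\eta)}}\,B(v,\sigma w)\qquad
(v\in\uC_{\lambda,a}\subset H,\ w\in H).
\end{equation}

\begin{lem}\label{key}
Let $Y\in\mathcal{C}_z^*$ and $(\lambda,a)\in\wt\Lambda$. If $\lambda(Y)\neq0$,
then $\lambda|_\lie{a}=0$ and $a=1$.
\end{lem}

\begin{proof}
Take $0\neq v\in\uC_{\lambda,a}$; it lies in $H$ by Lemma~\ref{generic}.
By~\eqref{scalar} we have $Q_Y(v,\cdot)\neq0$, so the Cauchy--Schwarz inequality
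gives $Q_Y(v,v)>0$. Consequently $B(v,\sigma v)\neq0$, and~\eqref{rules} shows
that $\ol\lambda=-\lambda$ and $a^2=1$. In particular $\lambda|_\lie{a}=0$ and
$e^{-2i\lambda(\eta)}>0$. Put $s:=ae^{-2i\lambda(\eta)}$ and apply~\eqref{scalar}
to $\sigma v\in\uC_{-\lambda,a}$:
\begin{equation*}
0\leq Q_Y(\sigma v,\sigma v)=\frac{-i\lambda(Y)}{1-s^{-1}}\,B(\sigma v,v)
=s\,Q_Y(v,v).
\end{equation*}
Hence $s>0$, and so $a=1$.
\end{proof}

\subsection{Real forms of Hermitian type}\label{Hermitian}

We recall some standard facts (compare~\cite[Chapter~VII.9]{Kn}). Suppose that
$\lie{g}:=\lie{g}_2=\lie{k}\oplus\lie{p}$ is simple and has a Cartan subalgebra
$\lie{t}\subset\lie{k}$. Each root space $\uC_\alpha$ lies in $\lie{k}^\C$ or in
$\lie{p}^\C$. This divides the root system $\Delta$ into the compact roots
$\Delta_\lie{k}$ and the non-compact roots $\Delta_\lie{p}$.

\begin{lem}\label{isotropy}
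Let $\lie{p}\neq0$. Then $\lie{p}$ generates $\lie{g}$. If $N\subset\lie{p}^\C$ is
a non-zero $\lie{k}^\C$--submodule with $N\cap\sigma N=0$, then
$\lie{p}^\C=N\oplus\sigma N$ and $N$ is irreducible.
\end{lem}

\begin{proof}
Let $\lie{p}'\neq0$ be a $\lie{k}$--submodule of $\lie{p}$ with orthogonal
complement $\lie{p}''$. From
$B([\lie{p}',\lie{p}''],\lie{k})=B(\lie{p}',[\lie{p}'',\lie{k}])=0$ we get
$[\lie{p}',\lie{p}'']=0$. Thus $\lie{p}'+[\lie{p}',\lie{p}']$ is an ideal, hence
equal to $\lie{g}$, and $\lie{p}'=\lie{p}$. Taking for $\lie{p}'$ the real points
of $N\oplus\sigma N$, we find $N\oplus\sigma N=\lie{p}^\C$. The same holds for
every non-zero submodule of $N$, so $N$ is irreducible.
\end{proof}

One says that $\lie{g}$ is of \emph{Hermitian type} if $\lie{k}$ has non-zero
center. In this case we fix a good ordering, i.\,e.\ one in which the positive
non-compact roots exceed all compact roots, and set
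\begin{equation*}
C_{\max}:=\{Y\in\lie{t};\ i\alpha(Y)\geq0\text{ for all }\alpha\in\Delta_\lie{p}^+\}.
\end{equation*}
For $\alpha\in\Delta_\lie{p}^+$ and $\beta\in\Delta_\lie{k}$ we have
$\alpha>-\beta$. Therefore $\bigoplus_{\alpha\in\Delta_\lie{p}^+}\uC_\alpha$ is a
$\lie{k}^\C$--module. By Lemma~\ref{isotropy} and Schur's lemma, a non-zero central
element $\zeta\in\lie{t}$ of $\lie{k}$ acts on it by a scalar, which is non-zero
because $\lie{p}$ generates $\lie{g}$. We normalize $\zeta$ so that
\begin{equation}\label{zeta}
i\alpha(\zeta)=\pm1\quad(\alpha\in\pm\Delta_\lie{p}^+),\qquad
\alpha(\zeta)=0\quad(\alpha\in\Delta_\lie{k}).
\end{equation}

\subsection{The Levi cone}

The algebra $\uC$ is called \emph{$(\sigma_1,\sigma_2)$--irreducible} if $0$ and
$\uC$ are its only ideals stable under both involutions. Since inner
automorphisms preserve every ideal, $\sigma_1$ may be replaced by $\sigma_n$ in
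this condition.

\begin{thm}\label{LeviCone}
Suppose that $\uC$ is $(\sigma_1,\sigma_2)$--irreducible and that the orbit
through the point $z=n\exp(i\eta)$ of the standard Cartan subset
$n\exp(i\lie{c})$ is generic.
\begin{enumerate}[(1)]
\item If $\lie{c}$ is non-compact, then $\mathcal{C}_z=\lie{c}$.
\item If $\lie{c}$ is compact and some extended weight $(\lambda,a)$ has
$a\neq1$, then $\mathcal{C}_z=\lie{c}$.
\item If $\lie{c}$ is compact and all extended weights have $a=1$, then
$\Ad(n^{-1})\sigma_1\Ad(n)=\sigma_2$, and
$\lie{g}:=\lie{g}_2=\Ad(n^{-1})\lie{g}_1$ is simple. Moreover:
\begin{enumerate}[(i)]
\item If $\lie{g}$ is of Hermitian type and $\eta\in C_{\max}\cup-C_{\max}$, or if
$\lie{g}$ is compact, then
\begin{equation*}
\Sigma:=\{\alpha\in\Delta_\lie{p};\ i\alpha(\eta)>0\}\cup
\{\alpha\in\Delta_\lie{k};\ i\alpha(\eta)<0\}
\end{equation*}
is a positive system, and $\mathcal{C}_z$ is the dual of its closed Weyl chamber.
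Thus $\mathcal{C}_z$ is pointed, and it is isomorphic to the dual of the positive
Weyl chamber of any ordering.
\item If $\lie{g}$ is of Hermitian type and $\eta\notin C_{\max}\cup-C_{\max}$,
then $\mathcal{C}_z=\lie{c}$.
\item If $\lie{g}$ is neither compact nor of Hermitian type, then
$\mathcal{C}_z=\lie{c}$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
We do not assume, as~\cite{Mie} does, that $U^\C$ is simply-connected. Apart from
this, the statement differs from the one given there in three points of part~(3).
Examples in ${\rm SL}(2,\C)$ show that each change is necessary.
\begin{enumerate}[(a)]
\item The conclusion $\sigma_1=\sigma_2$ of~\cite{Mie} holds only after left
translation by $n^{-1}$, which carries $M_z$ to $G_2\exp(i\eta)G_2$. Indeed, let
$\sigma_2$ be complex conjugation, $n=\diag(e^{i\pi/4},e^{-i\pi/4})$ and
$\sigma_1=\Int(n)\sigma_2\Int(n^{-1})$. Then $\lie{g}_1\cap\lie{g}_2=\lie{a}_0$
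consists of the real diagonal matrices, $n\exp\bigl(i\,\lie{so}(2)\bigr)$ is a
standard Cartan subset, and $\tau_n=1$. But $\sigma_1\neq\sigma_2$.
\item Both cones $\pm C_{\max}$, i.\,e.\ both choices of $\Delta_\lie{p}^+$, must
be allowed in~(i). For $\lie{g}=\lie{sl}(2,\R)$ the Levi cone is a half-line for
either sign of $\eta$.
\item Compact algebras belong to~(i) and must be excluded from~(iii). For
$\lie{g}=\lie{su}(2)$ the Levi cone is again a half-line.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem~\ref{LeviCone}]
{\bf(1) and (2).} Write $\uC=\lie{l}\oplus\lie{m}$, where $\lie{l}$ is the sum of
the $\uC_{\lambda,a}$ with $\lambda|_\lie{a}=0$ and $a=1$, and $\lie{m}$ is the
sum of all the others. By~\eqref{rules} we have $[\lie{l},\lie{m}]\subset\lie{m}$.
So the subalgebra generated by $\lie{m}$ is normalized by $\lie{l}$ and by
$\lie{m}$; it is an ideal. Like $\lie{m}$, it is stable under $\sigma$ and
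$\tau_n$, hence under $\sigma_n=\tau_n\sigma$. In case~(1) we have $\lie{m}\neq0$
because $\lie{a}$ is not central, and in case~(2) by assumption. By
irreducibility, $\lie{m}$ generates $\uC$. Every $Y\in\mathcal{C}_z^*$ centralizes
$\lie{m}$ by Lemma~\ref{key}, and must therefore vanish. Thus
$\mathcal{C}_z=\lie{c}$.

{\bf(3).} Now $\tau_n=1$, i.\,e.\ $\sigma_n=\sigma$. Irreducibility says that
$\lie{g}$ is simple, and $\lie{c}=\lie{t}$ is a compact Cartan subalgebra of
$\lie{g}=\lie{h}_n$. So we are in the setting of Subsection~\ref{Hermitian}. By
Lemma~\ref{generic} the space $H$ is the sum of all root spaces, and no root
vanishes at $\eta$. Hence $\Sigma$ contains exactly one root from each pair
$\pm\alpha$.

By~\eqref{rules} and~\eqref{scalar} the root spaces are mutually
$Q_Y$--orthogonal. We have $\sigma=\theta$ on $\lie{k}^\C$ and $\sigma=-\theta$ on
$\lie{p}^\C$. For $v\in\uC_\alpha$ it follows that $B(v,\sigma v)=-\norm{v}^2$ if
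$\alpha$ is compact, and $B(v,\sigma v)=\norm{v}^2$ otherwise. Moreover,
$1-e^{-2i\alpha(\eta)}$ has the sign of $i\alpha(\eta)$. For $v\neq0$, then,
$Q_Y(v,v)$ is a positive multiple of $i\alpha(Y)$ if $\alpha\in\Sigma$, and of
$-i\alpha(Y)$ if $-\alpha\in\Sigma$. Therefore
\begin{equation}\label{dual}
\mathcal{C}_z^*=\{Y\in\lie{t};\ i\alpha(Y)\geq0\text{ for all }\alpha\in\Sigma\}.
\end{equation}

To prove~(i), put $Y_0:=-\eta$ if $\lie{g}$ is compact. If $\lie{g}$ is of
Hermitian type and $\eta\in\pm C_{\max}$, put $Y_0:=\pm r\zeta-\eta$ with $r>0$
large. By~\eqref{zeta}, in both cases $i\alpha(Y_0)>0$ for all $\alpha\in\Sigma$.
So $\Sigma$ is the positive system defined by $Y_0$, and~\eqref{dual} is its
closed Weyl chamber. As the chambers have interior points and are permuted
transitively by the Weyl group of $\Delta$, (i) follows.

For~(ii) and~(iii), let $\lie{g}$ be non-compact and suppose that there is a
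non-zero $Y\in\mathcal{C}_z^*$. We must show that $\lie{g}$ is of Hermitian type
and that $\eta\in C_{\max}\cup-C_{\max}$. Consider
\begin{equation*}
V:=\bigoplus_{\alpha\in\Delta_\lie{p},\ i\alpha(Y)>0}\uC_\alpha\qquad\text{and}
\qquad W:=\bigoplus_{\alpha\in\Delta_\lie{p},\ i\alpha(\eta)>0}\uC_\alpha.
\end{equation*}
Then $\lie{p}^\C=W\oplus\sigma W$, and $V\subset W$ by~\eqref{dual}. Since
$\lie{p}$ generates $\lie{g}$, it is not centralized by $Y$, so $V\neq0$. The
positive system $\Sigma\cap\Delta_\lie{k}$ of $\lie{k}^\C$ gives a triangular
decomposition $\lie{k}^\C=\lie{n}^-\oplus\lie{b}$, where
$\lie{b}=\lie{t}^\C\oplus\lie{n}^+$. The roots $\beta$ of $\lie{n}^+$ satisfy
$i\beta(Y)\geq0$, so $V$ is $\lie{b}$--stable. The roots $\beta$ of $\lie{n}^-$
satisfy $i\beta(\eta)>0$, so $W$ is $\lie{n}^-$--stable. Writing $\mathcal{U}$ for
the enveloping algebra, we conclude from the Poincar\'e--Birkhoff--Witt theorem
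that
\begin{equation*}
N:=\mathcal{U}(\lie{k}^\C)V=\mathcal{U}(\lie{n}^-)\,\mathcal{U}(\lie{b})V
=\mathcal{U}(\lie{n}^-)V\subset W.
\end{equation*}
Lemma~\ref{isotropy} now shows that $W=N$ is an irreducible $\lie{k}^\C$--module.

The character $\chi(X):=\tr(\ad X|_W)$ of $\lie{k}$ satisfies $i\chi(\eta)>0$.
Hence $\lie{k}\neq[\lie{k},\lie{k}]$, and $\lie{g}$ is of Hermitian type. By
Schur's lemma $\zeta$ acts on $W$ as a scalar. In view of~\eqref{zeta}, the set of
roots of $W$ is $\Delta_\lie{p}^+$ or $-\Delta_\lie{p}^+$. This means
$\eta\in C_{\max}$ or $\eta\in-C_{\max}$.
\end{proof}

\end{document}
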